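\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\az}{\mathfrak{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title[Twisted Weyl groups and cohomology: a short proof]
{A short proof of An's theorem on twisted Weyl groups and nonabelian
cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a cyclic group $A$ act on a connected Lie group $G$, where $G$ is
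compact and the action is $1$-semisimple if $A$ is infinite. A theorem
of J. An identifies $H^1(A,G)$ with the set of orbits of a twisted Weyl
group on $H^1(A,T)$, for $T$ a maximal compact torus of the invariants.
We deduce both the injectivity and the surjectivity in this theorem from
one elementary lemma on tori in stabilizers. For compact $G$ the proof
uses only the inverse function theorem and first facts on compact
groups; even the maximal torus theorem is not assumed. For noncompact
$G$ the only further input is the classical theorem on maximal compact
subgroups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 1

\section{Introduction}

Let $A$ be a cyclic group with generator $\sigma$, acting by
automorphisms on a connected Lie group $G$. Write $G^A=G^\sigma$ for the
fixed subgroup and $G_0^A=G_0^\sigma$ for its identity component, and
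choose a maximal compact torus $T$ of $G_0^A$. The automorphism $\sigma$
is called \emph{$1$-semisimple} if $\ker(1-d\sigma)$ equals
$\ker((1-d\sigma)^2)$. This is automatic when $\sigma$ has finite order.

The group $G$ acts on itself by \emph{twisted conjugation},
$$\tau_g(x)=gx\sigma(g)^{-1}.$$
Let $N_\sigma(T)$ be the group of those $g$ for which $\tau_g$ maps $T$
onto itself, and $Z_\sigma(T)$ the normal subgroup of those for which
$\tau_g$ fixes $T$ pointwise. The quotient
$$W=W(G,A,T)=N_\sigma(T)/Z_\sigma(T)$$
is the \emph{twisted Weyl group} of \cite{An}. It acts on
$H^1(A,T)=\mathrm{Hom}(A,T)$: the class of $g$ sends $\alpha$ to the
cocycle $a\mapsto g\alpha(a)a(g)^{-1}$. Our purpose is to give a short
proof of the main theorem of \cite{An}.

\begin{theorem}[An]\label{T:main}
Suppose that either $A$ is finite, or $A\cong\ZZ$, $G$ is compact and
$\sigma$ is $1$-semisimple. Then the inclusion of $T$ in $G$ induces a
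bijection
$$W\backslash H^1(A,T)\longrightarrow H^1(A,G).$$
\end{theorem}

In \cite{An} the two halves of the theorem have different proofs.
Surjectivity is quoted from An and Wang \cite{AW}, where it rests on the
Lefschetz fixed point theorem, Euler numbers of homogeneous spaces, and
cohomology exact sequences. Injectivity rests on the invariance of the
rank of $G_0^\sigma$ under composition of $\sigma$ with inner
automorphisms, which is derived from \cite{AW} and Sard's theorem. For
noncompact $G$ it also needs a comparison of the tori, the twisted Weyl
groups and the cohomology of $G$ with those of a maximal compact
subgroup.

Parts of the theorem can be reached in other ways. Borovoi \cite{Bo}
treated the Galois cohomology of real reductive groups. Twisted
conjugacy in compact groups can be studied through Cartan subgroups of
disconnected groups and a fixed point or degree argument
\cite{Si,Se}, \cite[IV.4]{BtD}, through root systems \cite{Ze}, or
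through geodesics normal to the orbits, as in the theory of hyperpolar
actions \cite{HPTT}. See \cite{KY} for a recent account for reductive
algebraic groups.

The proof below needs no algebraic topology, roots or Riemannian
geometry. It is based on the following observation (Lemma \ref{L:key}).
\begin{quote}
\emph{For $t\in T$, every compact torus in the $\tau$-stabilizer of $t$
is conjugate, within that stabilizer, to a subgroup of $T$.}
\end{quote}
Applied to a conjugate of $T$, this gives injectivity. No hypothesis on
$G$ or $\sigma$ is needed, so the rank theorem and all the comparisons
just mentioned can be dropped. Applied to the closure of a one-parameter
subgroup, it shows for compact $G$ and $1$-semisimple $\sigma$ that the
union of the orbits through $T$ is open, and this gives surjectivity. We
obtain the following two statements.

\begin{theorem}\label{T:twisted}
Let $\sigma$ be an automorphism of a Lie group $G$, and $T$ a maximal
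compact torus of $G_0^\sigma$.\\
(i) Points of $T$ in the same $\tau$-orbit lie in the same orbit of
$N_\sigma(T)$.\\
(ii) If $G$ is compact and connected and $\sigma$ is $1$-semisimple,
then every $\tau$-orbit meets $T$.
\end{theorem}

Part (ii) is a theorem of \cite{AW}, and under the hypotheses of (ii),
part (i) is Theorem 1.2 of \cite{An}. Our contribution is the short
derivation of both from Lemma \ref{L:key}. The individual devices have
precedents. Lemma \ref{L:commute} is Hunt's argument \cite{Hu}. Adjusting
a conjugating element by an element of a stabilizer is the usual way to
prove statements like (i), and is used in \cite{An} and \cite{Bo}. The
closest relative of Lemma \ref{L:key} is the step in the proof of
\cite[Theorem 3.1]{Bo} showing that a maximal compact torus stays maximal
after twisting; there one first proves, by the structure theory of
reductive groups, that its centralizer is a torus. The proof of (ii) is a
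twisted version of the open-and-closed proof of the maximal torus theorem
\cite[Theorem 4.36]{Kn}, \cite{Wa}, and its tangent space computation is
the one used to construct slices in \cite[Section 2.3]{Me}. The last step
of Section 4, which moves a cocycle into a compact subgroup, follows
\cite[Theorem 3.1]{AW} and \cite[Section 3]{An}. It is reproved here, and
no result of \cite{An} or \cite{AW} is assumed.

Section 2 contains the classical material on compact tori. In Section 3
we prove Lemma \ref{L:key} and Theorem \ref{T:twisted}, and in Section 4
we deduce Theorem \ref{T:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 2

\section{Preliminaries on compact tori}

We use the following first facts on compact Lie groups. A compact
connected abelian Lie group is a torus, and has a dense one-parameter
subgroup. The Lie algebra $\g$ of a compact group has an $\Ad$-invariant
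inner product. It is the direct sum of its center $\az$ and $[\g,\g]$,
and the Killing form is negative definite on $[\g,\g]$.

For noncompact groups, and only for them, we also use the
Cartan--Iwasawa--Malcev theorem. It is used in \cite{An} and \cite{AW} as
well.

\begin{fact}[{\cite[Chapter XV, Theorem 3.1]{Ho}}]\label{F:CIM}
In a Lie group $H$ with finitely many components, every compact subgroup
lies in a maximal compact subgroup. If $L$ is a maximal compact subgroup,
then $L\cap H_0$ is connected, and every compact subgroup of $H$ is
conjugate to a subgroup of $L$ by an element of the identity component
$H_0$.
\end{fact}

\begin{lemma}\label{L:commute}
If $S$ and $T$ are compact tori in a Lie group $H$, then $hSh^{-1}$
centralizes $T$ for some $h\in H$.
\end{lemma}

\begin{proof}
By Fact \ref{F:CIM} for $H_0$, some conjugate of $S$ lies in a compact
subgroup containing $T$. So we may assume that $H$ is compact. Take an
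invariant inner product on its Lie algebra $\ah$, and take $X,Y\in\ah$
generating dense one-parameter subgroups of $S$ and $T$. Choose $h\in H$
maximizing $\langle\Ad(h)X,Y\rangle$, and put $X'=\Ad(h)X$.
Differentiating along the curve $r\mapsto e^{rV}h$ gives
$$0=\langle[V,X'],Y\rangle=\langle V,[X',Y]\rangle
\qquad\text{for all }V\in\ah.$$
Thus $[X',Y]=0$, and by density $hSh^{-1}$ commutes with $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 3

\section{Twisted conjugacy classes associated with an automorphism}

In this section $\sigma$ is any automorphism of a Lie group $G$, and $T$
is a maximal compact torus of $G_0^\sigma$. The $\tau$-stabilizer of
$x\in G$ is the closed subgroup
$$G_x=\{g\in G\mid gx=x\sigma(g)\}.$$
Note that $T\subset G_t$ for every $t\in T$, and that
\begin{equation}\label{E:product}
\tau_g(yx)=gyg^{-1}\,\tau_g(x)\qquad(g,x,y\in G).
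\end{equation}

\begin{lemma}\label{L:key}
Let $t\in T$, and let $S$ be a compact torus in $G_t$. Then
$hSh^{-1}\subset T$ for some $h\in G_t$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:commute} for $H=G_t$, there is $h\in G_t$ such that
$S'=hSh^{-1}$ centralizes $T$. Each $s\in S'$ lies in $G_t$ and commutes
with $t$, so
$$t\sigma(s)=st=ts,$$
that is, $\sigma(s)=s$. Hence $S'T$ is a compact torus of $G_0^\sigma$
containing $T$. By maximality, $S'\subset T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:twisted}(i)]
Let $t_1,t_2\in T$ and $\tau_g(t_1)=t_2$. Then $gTg^{-1}$ lies in
$gG_{t_1}g^{-1}=G_{t_2}$. Lemma \ref{L:key} gives $h\in G_{t_2}$ such
that $k=hg$ satisfies $kTk^{-1}\subset T$, and the two tori are equal by
dimension. Now $\tau_k(t_1)=\tau_h(t_2)=t_2$, and by \eqref{E:product},
$$\tau_k(T)=\tau_k(Tt_1)=kTk^{-1}t_2=T.$$
So $k\in N_\sigma(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:twisted}(ii)]
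The set $\Omega=\{\tau_g(t)\mid g\in G,\ t\in T\}$ is nonempty and
compact. As $G$ is connected, it is enough to show that $\Omega$ is open.
As $\Omega$ is $\tau$-invariant, it is enough to show that it contains a
neighborhood of each $t\in T$.

Fix $t$, and let $u=\Ad(t)\circ d\sigma$. This automorphism of the Lie
algebra $\g$ of $G$ preserves both summands of $\g=\az\oplus[\g,\g]$. On
$\az$ it agrees with $d\sigma$, which is $1$-semisimple. On $[\g,\g]$ it
is orthogonal for the definite Killing form. So on each summand the
kernel and the image of $1-u$ meet only in $0$, and therefore
\begin{equation}\label{E:split}
\g=\im(1-u)\oplus\ker(1-u).
\end{equation}

Let $Y\in\ker(1-u)$. Then $t\sigma(e^{rY})t^{-1}=e^{rY}$ for all
$r\in\RR$, so the closure of $e^{\RR Y}$ is a compact torus in $G_t$. By
Lemma \ref{L:key} and \eqref{E:product}, there is $h\in G_t$ with
$\tau_h(e^Yt)=he^Yh^{-1}t\in T$. Thus $e^Yt\in\Omega$. It follows that
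$\Omega$ contains the image of the map
$$\g\times\ker(1-u)\longrightarrow G,\qquad
(X,Y)\longmapsto\tau_{e^X}(e^Yt)=e^Xe^Ye^{-uX}\,t.$$
This map sends $(0,0)$ to $t$. Up to right translation by $t$, its
differential at $(0,0)$ is $(X,Y)\mapsto(1-u)X+Y$, which is surjective by
\eqref{E:split}. By the inverse function theorem, the image contains a
neighborhood of $t$.
\end{proof}

\begin{remark}
The maximal torus theorem is the case $\sigma=\mathrm{id}$ of (ii). The
rank theorem used in \cite{An} also becomes a consequence, for $G$ and
$\sigma$ as in (ii). Indeed, the fixed group of $\Inn(x)\circ\sigma$ is
$G_x$. By (ii) it is conjugate to some $G_t$ with $t\in T$, and by Lemma
\ref{L:key} the rank of $G_t$ is $\dim T$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 4

\section{Nonabelian cohomology of cyclic groups}

We return to the setting of Theorem \ref{T:main}, and first express it in
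terms of $\tau$. In the semidirect product $\Gamma=G\rtimes A$ we have
\begin{equation}\label{E:semidirect}
g(x\sigma)g^{-1}=\tau_g(x)\,\sigma\qquad(g,x\in G).
\end{equation}
A map $\alpha:A\rightarrow G$ is a cocycle exactly when
$a\mapsto\alpha(a)a$ is a homomorphism $A\rightarrow\Gamma$. So
$\alpha\mapsto\alpha(\sigma)$ identifies the set of cocycles with
$$C=\begin{cases}
G&\text{if }A\cong\ZZ,\\
\{x\in G\mid(x\sigma)^n=e\}&\text{if }A\cong\Zn.
\end{cases}$$
By \eqref{E:semidirect} the set $C$ is $\tau$-invariant. Passing from
$\alpha$ to the cohomologous cocycle $a\mapsto g\alpha(a)a(g)^{-1}$
amounts to applying $\tau_g$. Hence $H^1(A,G)$ is the set of
$\tau$-orbits in $C$. Since $T$ is abelian and fixed pointwise by $A$,
the same identification gives $H^1(A,T)=C\cap T$. The group $N_\sigma(T)$
preserves $C\cap T$, and $Z_\sigma(T)$ acts trivially on it. This is the
action of $W$ described in the introduction, and the map in Theorem
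\ref{T:main} sends the $W$-orbit of $t\in C\cap T$ to the $\tau$-orbit of
$t$.

\begin{proof}[Proof of Theorem \ref{T:main}]
The map is injective by Theorem \ref{T:twisted}(i). It is surjective if
every $\tau$-orbit in $C$ meets $T$. For $A\cong\ZZ$ this is Theorem
\ref{T:twisted}(ii).

Let $A$ be finite, so that $\Gamma$ has finitely many components and
$\Gamma_0=G$. By Fact \ref{F:CIM}, the compact subgroup $T\times A$ lies
in a maximal compact subgroup $L$ of $\Gamma$, and $K=L\cap G$ is compact
and connected. Since $\sigma\in L$, the group $K$ is $\sigma$-invariant,
and $\sigma|_K$ is $1$-semisimple because it has finite order. Since
$T\subset K_0^\sigma\subset G_0^\sigma$, the torus $T$ is maximal in
$K_0^\sigma$.

Now let $x\in C$. The element $x\sigma$ has finite order, so by Fact
\ref{F:CIM} and \eqref{E:semidirect} there is $g\in G$ with
$\tau_g(x)\sigma\in L$. Then $\tau_g(x)\in K$. Theorem
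\ref{T:twisted}(ii), applied to $K$, gives $k\in K$ with
$\tau_{kg}(x)\in T$.
\end{proof}

\begin{remark}
The notation $W(G,A,T)$ is justified by \eqref{E:product}, which gives
$\tau_g(t)=gtg^{-1}\cdot g\sigma(g)^{-1}$. Taking $t=e$ first, one sees
that $g\in N_\sigma(T)$ if and only if $g\sigma(g)^{-1}\in T$ and $g$
normalizes $T$. Thus $N_\sigma(T)$ is the preimage of $(N_G(T)/T)^A$ in
$N_G(T)$. In the same way, $Z_\sigma(T)$ is the centralizer of $T$ in
$G^A$. Neither description involves the generator $\sigma$.
\end{remark}

\end{document}
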